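\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem*{ex}{Example}

\newcommand{\uf}{\mathbb{F}}
\newcommand{\ha}{\mathcal{A}}
\newcommand{\hd}{\mathcal{D}}
\newcommand{\he}{\mathcal{E}}
\newcommand{\ho}{\mathcal{O}}
\newcommand{\hp}{\mathcal{P}}
\newcommand{\hs}{\mathcal{S}}
\newcommand{\hu}{\mathcal{U}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\either}{\mbox{\textbf{\emph{either}}}}
\newcommand{\orr}{\mbox{\textbf{\emph{or}}}}
\DeclareMathOperator{\GF}{\mathsf{GF}}
\DeclareMathOperator{\AG}{\mathsf{AG}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{\bf The structure of spatial point sets determining linearly many directions}
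\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ points of an affine space over an arbitrary field
determine at most $Kn$ directions, where $K\ge2$. We prove that some
$K^{-C}n$ of them are coplanar, or form a set of doubling at most
$K^C$, or lie in a $\GF(s)$-linear set of fewer than $s^2n$ points.
Here $C$ is an absolute constant. Each of the three alternatives is
needed, and the exponent of $s$ is best possible.
\end{abstract}

\section{Introduction}

Throughout, $\uf$ is an arbitrary field, $p$ stands for a prime and $q$
for a power of $p$. We write $\GF(q)$ for the field of order $q$, and we
identify the affine space $\AG(d,\uf)$ with $\uf^d$. The letter $K$
always denotes a real number $K\ge2$, and the constants implied by
$O(\cdot)$ are absolute.

\begin{defi}[Direction set]
Let $\hu\subseteq\AG(d,\uf)$ be finite. A \emph{secant} is a line
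containing at least two points of $\hu$. The ideal points of the secants
are the \emph{directions determined by $\hu$}. The directions of the
secants through $u\in\hu$ form the set $\hd_u$. We represent directions
by non-zero vectors.
\end{defi}

\begin{defi}[Linear set]
Let $\GF(s)$ be a subfield of $\uf$. A \emph{$\GF(s)$-linear set} is a
translate of a finite $\GF(s)$-subspace of $\uf^d$.
\end{defi}

A linear set determines fewer directions than it has points. The
direction problem, which goes back to R\'edei, asks how far the converse
is true. The two classical answers are these.

\begin{thm}[Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi; Ball]
{\rm\cite{bbbss,ball}}
A set of $q$ points of $\AG(2,q)$ determining at most $(q+1)/2$
directions is linear.\qed
\end{thm}

\begin{thm}[Sz\H{o}nyi]
{\rm\cite[Theorem~5.2]{szonyi}}
A non-collinear set of $n\le p$ points of $\AG(2,p)$ determines at least
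$(n+3)/2$ directions.\qed
\end{thm}

Fancsali, Sziklai and Tak\'ats~\cite{fst} looked for a common extension.
For $n\le q$ non-collinear points of $\AG(2,q)$ they obtained the lower
bound $(n-1)/(t+1)+2$, where $t$ is a power of $p$ read off from the
R\'edei polynomial. They also conjectured that, under a divisibility
condition, the sets that are maximal for their directions are linear.
Dona~\cite{dona} derived a bound of order $n/\sqrt q$ from their result.
Storme and Sziklai~\cite{ss} treated sets of $q^k$ points in higher
dimensions. Recently Sziklai settled the last case below $(q+3)/2$
directions~\cite{sz1}, the case of equality in Sz\H{o}nyi's
theorem~\cite{sz2}, and the linearity conjecture for small blocking
sets~\cite{sz3}. Csajb\'ok~\cite{csajbok} classified the $q$-sets with at
most $(q+p)/2$ directions, for $q$ odd and not a prime.

These structure theorems stop at about $n/2$ directions. With $Kn$
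directions allowed, lattice boxes and regular polygons appear as well,
and one expects an answer in the spirit of Freiman's theorem. For the
real plane this question was studied by Elekes~\cite{elekes} and
Solymosi~\cite{solymosi}.

Our aim is \textbf{Theorem~\ref{thm:main}}, which gives such an answer
for every $K$, every $n$ and every field, with bounds polynomial in $K$,
provided that the set is not concentrated on a plane. In fixed
characteristic the answer is again linearity: a set with $O(n)$
directions has a positive proportion of its points on a plane or in a
small linear set (\textbf{Corollary~\ref{cor:p}}). The theorem gives no
information on planar sets, and we do not settle the planar problem
beyond $n/2$ directions.

The proof depends on the number of planes that the set spans. If there
are few, we find a polynomial relation of low degree
(Section~\ref{sec:few}), and such a relation forces linearity
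(Sections~\ref{sec:fields} and~\ref{sec:linear}). If there are many, we
find an approximate group of dilatations (Section~\ref{sec:main}). The
last section contains examples.

\section{Direction fields with many invariant lines}\label{sec:fields}

In this section $\Omega$ is an algebraically closed field and
$\xi=(\xi_1,\xi_2,\xi_3)$. We denote the vector product by $\wedge$. For
a non-zero $e\in\Omega^3$, let $\ell_e$ be the line $e\cdot\xi=0$.

\begin{defi}[Direction field]
A \emph{direction field} of degree $g$ is a triple $G$ of forms of degree
$g$ in $\xi$, without a common factor, such that $\xi\cdot G=0$. The
direction $e$ is \emph{invariant} if $G(\xi)$ is a multiple of $e$ for
all $\xi\in\ell_e$.
\end{defi}

\begin{nota}
Suppose that $\Omega$ has characteristic $p$, and let $r\ge p$ be a power
of $p$. For a vector $w$, let $w^{(r)}$ be its coordinatewise $r$-th
power and $w^\tau$ its coordinatewise $r$-th root. Put $\xi_3=1$. For a
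triple $\varphi$ of polynomials in $\xi_1,\xi_2$, let $M$ be the matrix
with columns
\[
\partial_1\varphi,\qquad\partial_2\varphi,\qquad
\varphi-\xi_1\partial_1\varphi-\xi_2\partial_2\varphi,
\]
and let $J=J(\varphi)=\det M$. Then $M\xi=\varphi$, and
$J(\beta\varphi)=\beta^3J(\varphi)$ for every polynomial $\beta$. If
$\ell_e$ is an affine line and $e^\tau\cdot\varphi=(e\cdot\xi)\nu_e$ for
some polynomial $\nu_e$, we call $\ell_e$ a \emph{$\varphi$-line}. In
that case differentiation gives
\begin{equation}\label{eq:eM}
e^\tau M=\nu_e\,e\qquad\mbox{on }\ell_e.
\end{equation}
\end{nota}

The next proof starts with the classical inflection argument for
invariant lines of vector fields, see~\cite{pereira}.

\begin{lemma}\label{lem:field}
Let $G$ be a direction field of degree $g$ with more than $5g$ invariant
directions. If $g=1$, then the invariant directions are collinear. If
$g>1$, then $\Omega$ has characteristic $p>0$ and
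$G=\xi\wedge\varphi^{(r)}$, where $r\ge p$ is a power of $p$ and
$J(\varphi)\ne0$.
\end{lemma}

\begin{proof}
Consider the quadratic form $S(\eta)=\sum_{i,k}\eta_i\eta_k\partial_iG_k$.
If $e$ is invariant and $\xi,\eta\in e^\perp$, then
$\eta\cdot G(\xi+t\eta)=0$ for all $t$, so $S(\eta)=0$. Hence, for every
vector $z$, the form $S(G\wedge z)$ of degree $3g-1$ in $\xi$ vanishes on
all invariant lines, and is therefore zero. Thus $G\cdot\eta$ divides $S$
over $\Omega(\xi)$, and by Gauss's lemma also over $\Omega[\xi]$.
Comparing degrees in $\xi$ we get $S=0$.

So the matrix $(\partial_iG_k)$ is alternating, that is,
$\partial_\eta G=\eta\wedge f$ for a triple $f$ of forms of degree $g-1$.
Differentiating $\xi\cdot G=0$ gives $G=\xi\wedge f$. Differentiating
this gives $\xi\wedge\partial_\eta f=0$, say
$\partial_\eta f=\lambda(\eta)\xi$. By the symmetry of the second
derivatives of $G$ we have
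$\lambda(\eta')\,\eta\wedge\xi=\lambda(\eta)\,\eta'\wedge\xi$, whence
$\lambda=0$. So all derivatives of $f$ vanish.

If $e$ is invariant, then $e\cdot f=0$ on $\ell_e$, because $G$ does not
vanish identically there. This settles the case $g=1$. If $g>1$, then the
characteristic is positive and $f=\varphi^{(r)}$, where we take $r\ge p$
maximal. The coordinates of $\varphi$ are coprime, of degree $j\ge1$, and
$g=rj+1$. Put $\xi_3=1$. Every affine invariant line is a $\varphi$-line.

By the maximality of $r$, some $\partial_i\varphi$ is non-zero. It is not
a polynomial multiple of $\varphi$, so
$\varphi\wedge\partial_i\varphi\neq0$. Since $1,\xi_1,\xi_2$ are
independent over the $p$-th powers, the polynomial
$\xi\cdot(\varphi\wedge\partial_i\varphi)^{(r)}$ is non-zero. Its degree
is at most $2g$. By~\eqref{eq:eM} it vanishes on each $\varphi$-line
$\ell_e$ on which $\nu_e$ vanishes. So $\nu_e|_{\ell_e}\ne0$ for more
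than $2g$ invariant directions.

Suppose that $J=0$. Then $Mz=0$ for a non-zero polynomial vector $z$ of
degree at most $2j-1$, and $\xi\wedge z\neq0$ as $M\xi\ne0$.
By~\eqref{eq:eM}, the polynomial $G\cdot z$ vanishes on more than $2g$
lines, so it is zero. Hence $\xi\wedge z$ is a polynomial multiple of
$G$. But its degree is at most $2j<g$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\varphi$ be any triple of polynomials with $J=J(\varphi)\ne0$.
\begin{itemize}
\item[{\rm(a)}] On a $\varphi$-line $\ell_e$, the restriction of $\nu_e$
divides the restriction of $J$.
\item[{\rm(b)}] If $(e\cdot\xi)^o$ divides $e^\tau\cdot\varphi$, where
$o\ge1$, then $(e\cdot\xi)^{o-1}$ divides $J$.
\item[{\rm(c)}] If $J(x)=0$, then at most $2r\mult_xJ$ of the
$\varphi$-lines pass through $x$.
\end{itemize}
\end{lemma}

\begin{proof}
After constant row operations, $e^\tau M$ is a row of $M$. This gives (a)
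and (b).

For (c), we may assume that two $\varphi$-lines $\ell_e,\ell_{e'}$ meet in
$x$. Then $z=e\cdot\xi$ and $z'=e'\cdot\xi$ are coordinates centred at
$x$. Let $o\ge1$ be the smaller of the multiplicities of
$\psi=e^\tau\cdot\varphi$ and $\psi'=e'^\tau\cdot\varphi$ at $x$. The
polynomial $z'\psi^r-z\psi'^r$ vanishes on every $\varphi$-line through
$x$. Its multiplicity at $x$ is exactly $ro+1$, because $z/z'$ is not an
$r$-th power. So there are at most $ro+1$ such lines. The rows $e^\tau M$
and $e'^\tau M$ vanish to order at least $o-1$, so
$\mult_xJ\ge\max(1,2o-2)\ge o$.
\end{proof}

The following consequence of B\'ezout's theorem will be used three times.

\begin{lemma}\label{lem:bezout}
Consider $m$ pairwise non-parallel lines in an affine plane over an
algebraically closed field, a polynomial $H$, and an irreducible
polynomial $Z$ that does not divide $H$ and does not define any of the
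lines. Suppose that $Z|_\ell$ divides $H|_\ell$ for each of the lines
$\ell$, and that each zero $x$ of $Z$ lies on at most $T\mult_xH$ of
them. Then $m\le(T+1)\deg H+\deg Z$.
\end{lemma}

\begin{proof}
Discard the at most $\deg Z$ lines that meet the curve $Z=0$ at infinity.
Take a branch of this curve centred at an affine point $x$, with
valuation $v$ and multiplicity $\mu$. All lines through $x$, except
possibly one, have $v(\ell)=\mu$. The sum of these valuations is at most
$T\mu\mult_xH\le Tv(H)$. For the exceptional line, the order of $H|_\ell$
at $x$ is at least that of $Z|_\ell$, hence at least $v(\ell)$. Reducing
$H$ modulo the equation of $\ell$, we see that $v(H)\ge v(\ell)$.
Therefore $\sum_\ell v(\ell)\le(T+1)v(H)$. Summing over all branches
gives $(m-\deg Z)\deg Z\le(T+1)\deg H\deg Z$.
\end{proof}

\section{Linear sets from relations of low degree}\label{sec:linear}

\begin{rem}[Generic coordinates]\label{rem:generic}
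Let $\hu\subseteq\AG(d,\uf)$. Map $\uf^d$ into $\uf'^3$ by a $3\times d$
matrix of indeterminates, where $\uf'$ is the field they generate over
$\uf$. This map is $\uf$-linear, and it keeps any one, two or three
independent vectors independent. So it preserves collinearity,
parallelism and coplanarity. The fields $\uf$ and $\uf'$ have the same
finite subfields, and a non-empty preimage of a $\GF(s)$-linear set is a
$\GF(s)$-linear set of no larger size. Hence in all proofs we may, and
do, assume that $d=3$, that $e_2\ne0$ for every determined direction $e$,
and that distinct determined directions have distinct ratios $e_1/e_2$.
\end{rem}

Let $\Omega$ be the algebraic closure of $\uf$, and keep $\xi_3=1$. The
lines $\ell_e$ of the determined directions are now pairwise non-parallel
affine lines. The zero set of the R\'edei polynomial
$\prod_{u\in\hu}(X-u\cdot\xi)$ consists of the planes
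\[
\Pi_u:\quad X=u\cdot\xi\qquad(u\in\hu)
\]
of the $(X,\xi_1,\xi_2)$-space.

\begin{nota}
Let $N(\hu)$ be the number of secants, and put
\[
I(\hu)=\sum_{\ell\ \mathrm{secant}}|\ell\cap\hu|=\sum_{u\in\hu}|\hd_u|.
\]
Take indeterminates $\vartheta,\zeta$, and let $\Omega'$ be the algebraic
closure of $\Omega(\vartheta,\zeta)$. The \emph{section} is the plane
$\xi=(y,\vartheta y+\zeta,1)$ over $\Omega'$, with coordinates $X,y$. It
meets $\Pi_u$ in a line $h_u$ of slope $a_u=u_1+\vartheta u_2$.
\end{nota}

The slopes $a_u$ are distinct. The section contains no point defined over
$\Omega$. Consequently, lines $h_u$ are concurrent exactly when the
points $u$ are collinear. So the intersection points of these lines,
which we call \emph{nodes}, correspond bijectively to the secants. For
the same reason, coprime polynomials over $\Omega$ stay coprime on the
section, and the order of a polynomial $\psi(\xi)$ at a node of direction
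$e$ is the multiplicity of the factor $e\cdot\xi$ in $\psi$. Restriction
to the section also preserves degrees.

\begin{defi}[Relation]
A \emph{relation} of $\hu$ is a non-zero triple $(F_0,F_1,F_2)$ of
polynomials in $\Omega[X,\xi_1,\xi_2]$ such that $u_1F_1+u_2F_2=F_0$ on
$\Pi_u$ for every $u\in\hu$. Its \emph{degree} is the largest total
degree of the $F_i$.
\end{defi}

For instance, every subset of $\GF(r)^3$ has the relation
$u_1(\xi_1^r-\xi_1)+u_2(\xi_2^r-\xi_2)=X^r-X$.

\begin{prop}\label{prop:linear}
There is an absolute constant $C_0\ge10$ with the following property. Let
$\hu$ have $n$ points, at most $Kn$ directions, and a relation of degree
at most $\delta$, where $\delta\ge1$. Suppose that
$I=I(\hu)\ge C_0Kn\delta$. Then
\begin{itemize}
\item[] \either\ some plane contains at least $I^2/(8nN(\hu))$ points of
$\hu$;
\item[] \orr\ all but at most $\delta$ points of $\hu$ lie in a
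$\GF(s)$-linear set of at most $3s^2\delta$ points, for some subfield
$\GF(s)$ of $\uf$.
\end{itemize}
\end{prop}

\begin{proof}
Call a number \emph{large} if it is at least $C_0\delta/10$. We choose
$C_0$ so that a large number exceeds each of the finitely many quantities
$O(\delta)$ below.

Let $I_e\le n$ be the contribution of the secants of direction $e$ to
$I$. Call $e$ \emph{popular} if $I_e\ge I/(4Kn)$. The popular directions
contribute at least $3I/4$, so their number is large. Call $u$
\emph{rich} if $|\hd_u|\ge I/(2n)$. There are at least $I/(2n)$ rich
points, which is also a large number.

\step{Step 1: a direction field.}
Take a secant with $t$ points $u+\lambda_ie$. Put $\varepsilon=e\cdot\xi$,
$z=X-u\cdot\xi$ and $F_e=e_1F_1+e_2F_2$. The polynomial
\[
\varepsilon(u_1F_1+u_2F_2-F_0)+zF_e
\]
vanishes on the $t$ planes $z=\lambda_i\varepsilon$. Hence $z^{t-1}$
divides the restriction of $F_e$ to the plane $\varepsilon=0$. Different
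secants of direction $e$ give different factors $z$ there. If $e$ is
popular, then $\sum(t-1)\ge I_e/2>\delta$, so $e\cdot\xi$ divides $F_e$.

We have $(F_1,F_2)\neq0$, since otherwise $F_0$ would vanish on $n$
planes. Expand $(F_1,F_2)$ in powers of $X$. On each popular line
$\ell_e$, all coefficient vectors are orthogonal to $(e_1,e_2)$, so the
determinant of any two of them is identically zero. Thus
\[
(F_1,F_2)=B(X,\xi)\,\big(E_1(\xi),E_2(\xi)\big)
\]
with $E_1,E_2$ coprime. Homogenizing $\xi\wedge(E_1,E_2,0)$ gives a
direction field $G$ of degree $g\le\delta+1$. A popular direction $e$ is
invariant unless $e\cdot\xi$ divides $B$, which happens at most $\delta$
times. So \textbf{Lemma~\ref{lem:field}} applies.

Suppose that $g=1$. Then the secants parallel to a certain plane
contribute at least $3I/4-\delta n\ge I/2$ to $I$. By the
Cauchy--Schwarz inequality they contain at least $I^2/(8N(\hu))$ ordered
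pairs of distinct points, and the first alternative follows.

From now on let $g>1$, so that $G=\xi\wedge f$ with $f=\varphi^{(r)}$,
$J(\varphi)\ne0$ and $r\le\delta$. Then $(E_1,E_2,0)=f-f_3\xi$. Delete
from $\hu$ the at most $\delta$ points $u$ for which $B$ vanishes on
$\Pi_u$. The number of rich points, their values $|\hd_u|$, and the
values $I_e$ of the popular directions all remain large. The rational
function $\rho=F_0/B+f_3X$ has numerator and denominator of degree at
most $3\delta$, and
\[
\rho=u\cdot f=(u^\tau\cdot\varphi)^r\qquad\mbox{on }\Pi_u .
\]

\step{Step 2: $\rho$ is an $r$-th power.}
Let $R_X,R_1,R_2$ be the partial derivatives of $\rho$, multiplied by the
square of its denominator. Differentiating along $\Pi_u$ gives
$R_i+u_iR_X=0$ on $\Pi_u$ for $i=1,2$. So $R_X$ vanishes on all lines
$\Pi_u\cap\Pi_v$. As its degree is $O(\delta)$, it vanishes on $\Pi_u$
for every rich $u$, and hence identically. Then $R_1=R_2=0$ as well, and
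$\rho$ is a $p$-th power. Repeating the argument, we obtain
$\rho=(A/\beta)^r$ with coprime polynomials $A,\beta$ of degree at most
$j:=3\delta/r$. They satisfy
\[
A=\beta\,(u^\tau\cdot\varphi)\qquad\mbox{on }\Pi_u .
\]

\step{Step 3: $\beta$ does not involve $X$.}
We work on the section. Let $x$ be the node of a secant with $t$ points
$u+\lambda_ie$. The functions $\varepsilon,z$ of Step~1 are coordinates
centred at $x$, and the polynomial
\[
\varepsilon\big(A-\beta\,(u^\tau\cdot\varphi)\big)^r
-z\,\beta^r(e^\tau\cdot\varphi)^r
\]
vanishes on the $t$ lines through $x$. The lowest forms of its two terms
cannot cancel, since $z/\varepsilon$ is not an $r$-th power. With
\textbf{Lemma~\ref{lem:local}}(b) we get
\begin{equation}\label{eq:node}
t\le r\,(\mult_x\beta+\mult_xJ+1)+1.
\end{equation}
This is trivially true also at points lying on just one line $h_u$.

Suppose that, on the section, $\beta$ has an irreducible factor $Z$
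involving $X$, and put $H=AJ$. Then $Z$ does not divide $H$ and defines
none of the lines $h_u$, but it divides $H$ on each of them. Let a zero
$x$ of $Z$ lie on $t\ge1$ lines. On each of these $A$ has order at least
$\mult_x\beta$, so $\mult_xA\ge\min(t,\mult_x\beta)$. Together
with~\eqref{eq:node} this gives $t\le3r\mult_xH$. By
\textbf{Lemma~\ref{lem:bezout}}, $|\hu|=O(rj)=O(\delta)$, which is false.

So $\beta=\beta(\xi)$. We replace $\varphi$ by $\beta\varphi$, and $J$
accordingly. Now $J\ne0$, $\deg J=O(j)$, and
\begin{equation}\label{eq:A}
A(u\cdot\xi,\xi)=u^\tau\cdot\varphi(\xi)\qquad(u\in\hu).
\end{equation}
The proof of~\eqref{eq:node} now applies with $\beta=1$.

\step{Step 4: $c=\partial_XA$ does not involve $X$.}
Put $c_u=c(u\cdot\xi,\xi)$. If $e=v-u$ with $u\ne v$ in $\hu$, then
by~\eqref{eq:A} the line $\ell_e$ is a $\varphi$-line, and $\nu_e=c_u$ on
it. So $c_u$ divides $J$ on each line $\ell_e$ with $e\in\hd_u$.

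Let $u$ be rich. Then $c_u\ne0$, because $J$ cannot vanish on all these
lines. We claim that $c_u$ divides $J^2$. Otherwise some irreducible $Z$
has multiplicity $a$ in $c_u$ and $b$ in $J$, with $a>2b$. Put $H=J/Z^b$,
and omit the line defined by $Z$ if there is one. On the other lines
$Z^{a-b}$ divides $H$. Let a zero $x$ of $Z$ lie on $t>\mult_xH$ of them.
One of them is not in the tangent cone of $H$ at $x$, so
$\mult_xH\ge(a-b)\mult_xZ>b\mult_xZ$. By
\textbf{Lemma~\ref{lem:local}}(c),
$t\le2r\mult_xJ\le4r\mult_xH$. Now \textbf{Lemma~\ref{lem:bezout}} gives
$|\hd_u|=O(rj)$, a contradiction. This proves the claim.

Suppose next that, on the section, $c$ has an irreducible factor $Z$
involving $X$. Take $H=J^2$ and the lines $h_u$ of the rich points. By
the claim, $Z$ is non-zero and divides $H$ on each of these lines. If a
zero $x$ of $Z$ lies on $t\ge1$ of them, then $J(x)=0$,
and~\eqref{eq:node} gives $t\le3r\mult_xH$. By
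\textbf{Lemma~\ref{lem:bezout}} there are only $O(rj)$ rich points, again
a contradiction. So $c=c(\xi)$, and $c$ divides $J^2$.

\step{Step 5: $A$ is additive in $X$, up to its constant term.}
We first introduce some notation. Let $L=\sum_Qc_Q(\xi)X^Q$ be a sum of
terms of $A$ whose exponents $Q$ are powers of $p$, including the term
$cX$. Put $Q_0=1$ and $s_0=r$. As long as possible, let $Q_i$ be the
least exponent of $L$ such that $\lambda\mapsto\lambda^{Q_i}$ is not the
identity on $\GF(s_{i-1})$, and put
$\GF(s_i)=\GF(s_{i-1})\cap\GF(Q_i)$. This stops at some $i=m\le\log_2r$,
and $\sum s_i\le2r$. Write $b_i=c_{Q_i}$. The product $b_0\cdots b_m$ has
degree $O(\delta)$. The map
\[
\Lambda_i(w)=w^\tau\cdot\varphi-\sum_{Q<Q_i}c_Q\,(w\cdot\xi)^Q
\]
is $\GF(s_{i-1})$-linear for $i\ge1$, and
$\Lambda(w)=w^\tau\cdot\varphi-L(w\cdot\xi)$ is $\GF(s_m)$-linear.

Suppose that some positive exponent of $X$ in $A$ is not a power of $p$.
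Let $P$ be the smallest $p$-part of such an exponent. By Step~4, $P>1$.
We can write
\[
A=A_0(\xi)+L(X)+\tilde A(X^P,\xi),
\]
where the exponents of $L$ are powers of $p$ less than $P$, and
$\tilde c=\partial_Y\tilde A(Y,\xi)$ involves $Y$. For a difference
$e=v-u$ of two points of $\hu$, equation~\eqref{eq:A} gives
\begin{equation}\label{eq:cong}
\begin{aligned}
\Lambda_i(e)&\equiv b_i\,(e\cdot\xi)^{Q_i}&&\bmod(e\cdot\xi)^{Q_i+1},\\
\Lambda(e)&\equiv\tilde c\big((u\cdot\xi)^P,\xi\big)\,(e\cdot\xi)^{P}
&&\bmod(e\cdot\xi)^{P+1}.
\end{aligned}
\end{equation}
Take a popular direction whose line is not a component of
$b_0\cdots b_m=0$, and two differences $e,\lambda e$ in this direction.
The first congruence for $i=0$ gives $\lambda^\tau=\lambda$. For
$i=1,\dots,m$ it gives successively $\lambda=\lambda^{Q_i}$. So
$\lambda\in\GF(s_m)$. By the second congruence, the restriction of
$\tilde c((u\cdot\xi)^P,\xi)^{s_m-1}$ to $\ell_e$ is the same polynomial
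$\kappa$ for all secants of direction $e$. Different secants give
different values $Y=(u\cdot\xi)^P$ in the function field of $\ell_e$.

If $\kappa\ne0$, then $u,u+e,u+\lambda e\in\hu$ implies
$\lambda^P=\lambda$, again by~\eqref{eq:cong}. So there are at least
$I_e/P$ secants of direction $e$, whereas $\tilde c^{\,s_m-1}-\kappa$ has
degree at most $rj/P=3\delta/P$ in $Y$. If $\kappa=0$, we use that each
of these secants has at most $r$ points, so that $\tilde c$ has at least
$I_e/r>j$ roots. In both cases the restriction of $\tilde c$ to $\ell_e$
does not involve $Y$. Hence the leading coefficient of $\tilde c$
vanishes on more than $j$ lines, a contradiction.

Thus $A=A_0(\xi)+L(X)$ with $L$ additive, and we use the notation above
for this $L$. Put $\GF(s)=\GF(s_m)\cap\uf$. All differences of $\hu$ lie
in the $\GF(s)$-subspace
\[
W=\{w\in\uf^3\;|\;\Lambda(w)=0\}.
\]

\step{Step 6: $|W|\le3s^2\delta$.}
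Let $e,e'$ be independent differences of $\hu$, and let $x$ be the common
point of $\ell_e$ and $\ell_{e'}$. We claim that if $b_0,\dots,b_i$ do
not vanish at $x$, then
\begin{equation}\label{eq:plane}
\lambda e+\lambda'e'\in W\quad\Longrightarrow\quad
\lambda,\lambda'\in\GF(s_i).
\end{equation}
Indeed, for $w\in W$ with $w\cdot x=0$, the part of degree $Q_i$ of
$\Lambda_i(w)$ at $x$ is $b_i(x)(w\cdot\xi)^{Q_i}$. Put $z=e\cdot\xi$ and
$z'=e'\cdot\xi$. For $i=0$ we get
$\lambda^\tau z+\lambda'^\tau z'=\lambda z+\lambda'z'$. For $i\ge1$,
induction and the linearity of $\Lambda_i$ give
$\lambda z^{Q_i}+\lambda'z'^{Q_i}=(\lambda z+\lambda'z')^{Q_i}$. This
proves~\eqref{eq:plane}.

Fix a difference $e$ such that $Jb_0\cdots b_m$ does not vanish
identically on $\ell_e$, and consider the lines of the other determined
directions. By \textbf{Lemma~\ref{lem:local}}(c), at most $2r\deg J$ of
them meet $\ell_e$ in a zero of $J$. This includes the zeros of $b_0=c$.
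By~\eqref{eq:plane}, at most $js_{i-1}$ of them meet $\ell_e$ in a point
where $b_i$ vanishes and $b_0,\dots,b_{i-1}$ do not. Altogether we have
counted $O(rj)=O(\delta)$ lines. So we can choose $e'$ such that no $b_i$
vanishes at $x$.

By~\eqref{eq:plane}, the kernel of the map $w\mapsto w\cdot x$ on $W$ has
at most $s^2$ elements. The vector $\varphi(x)^{(r)}$ is orthogonal to
$e$ and $e'$, so it equals $\mu x$ for some $\mu\in\Omega$. Therefore
every value $w\cdot x$ is a root of $L(X)^r-\mu X$, where the
coefficients of $L$ are evaluated at $x$. This polynomial has degree at
most $rj=3\delta$, and its coefficient of $X^r$ is $b_0(x)^r\ne0$. Hence
$|W|\le3s^2\delta$.
\end{proof}

\section{Sets spanning few lines or few planes}\label{sec:few}

We now construct relations. The first lemma is an instance of the
Riemann--Roch argument for unstable bundles of rank two, which is due to
Schwarzenberger~\cite{schw}. For related uses of bundles in the study of
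line arrangements in positive characteristic, see Langer~\cite{langer}.

\begin{lemma}\label{lem:rr}
Over an algebraically closed field, consider $n$ lines $X=X_i(y)$ with
distinct slopes $a_i$, and polynomials $Y_i(y)$ of degree at most $g<n$.
Suppose that at each intersection point the polynomial
$(Y_i-Y_k)/(a_i-a_k)$ is the same for all pairs of lines through it. Call
the point \emph{bad} if this polynomial does not vanish there. Let $b$ be
the number of incidences between the lines and the bad points, put
$m=n-g$, and assume that $8b\le m^2$.

Then there are an integer $0\le k\le m/2$ with $k(m-k)\le b$ and a
non-zero pair $(\alpha,\beta)$ of polynomials in $X,y$, with
$\deg\alpha\le k+g$ and $\deg\beta\le k$, such that $\alpha=\beta Y_i$ on
the $i$-th line for all $i$. In particular, $k\le2b/m$.
\end{lemma}

\begin{proof}
On the projective plane, let $\he$ be the kernel of the map
\[
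\ho(g)\oplus\ho\longrightarrow\bigoplus_i\ho_{\ell_i}(g),\qquad
(\alpha,\beta)\longmapsto(\alpha-\beta Y_i)_i,
\]
where $\ell_i$ is the $i$-th line. It is reflexive, hence locally free of
rank two, and $c_1(\he)=-m$. If all $Y_i$ are zero, then
$\he=\ho(-m)\oplus\ho$ and the image is $\ho_\Gamma(g)$, where $\Gamma$
is the union of the lines. Comparing Euler characteristics with this
case, we see that $c_2(\he)$ is the length of the image modulo
$\ho_\Gamma(g)$.

This quotient is supported at the intersection points, and is locally
generated by $Y=(Y_i)$. Let $t$ lines, one of them $\ell_1$, meet at a
point with $y=y_0$. Locally $Y=Y_1+R(y)(X-X_1)/(y-y_0)$, where $R$ is the
polynomial in the hypothesis. If the point is not bad, then
$Y\in\ho_\Gamma$ there. In any case $(y-y_0)Y\in\ho_\Gamma$, so the local
length is at most $t$. Thus $c_2(\he)\le b$.

For $k_0=\lfloor m/2\rfloor$ we have
\[
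\chi(\he(k_0))=\chi(\ho(k_0))+\chi(\ho(k_0-m))-c_2(\he)>m^2/8-b\ge0.
\]
By Serre duality, $\he(k_0)$ or $\he(m-k_0-3)$ has a non-zero section.
Let $k\le m/2$ be least such that $\he(k)$ has one. Then $k\ge0$, as
$g<n$. By minimality the section has only finitely many zeros, so
$0\le c_2(\he(k))=c_2(\he)-k(m-k)$.
\end{proof}

The next lemma carries an identity from the section to the whole space.

\begin{lemma}\label{lem:lift}
Let $V_u$ $(u\in\hu)$ be vectors of a common length over
$\Omega[\xi_1,\xi_2]$. Consider the vectors $F$ over $\Omega'[X,y]$ such
that $F\cdot V_u=0$ on $h_u$ for all $u$. Suppose that there is a
non-zero one of total degree at most $\delta$, and that all those of
degree at most $\delta$ in $X$ are proportional over $\Omega'(X,y)$. Then
there is a non-zero vector $F$ over $\Omega[X,\xi_1,\xi_2]$, of degree at
most $2\delta$, such that $F\cdot V_u=0$ on $\Pi_u$ for all $u$.
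\end{lemma}

\begin{proof}
For a vector of degree at most $\delta$ in $X$, the conditions form a
linear system over the subfield $\Omega(\xi_1,\xi_2)$ of $\Omega'(y)$. So
there is a non-zero solution over $\Omega[X,\xi_1,\xi_2]$. Write it as
$BF^*$, where the entries of $F^*$ are coprime. They stay coprime on the
section, so the given solution is a polynomial multiple of the
restriction of $F^*$. Hence $\deg F^*\le\delta$. The equation
$F^*\cdot V_u=0$ holds on $\Pi_u$ unless $X-u\cdot\xi$ divides $B$.
Multiply $F^*$ by these at most $\delta$ linear factors.
\end{proof}

\begin{defi}[Special subset]
A subset of an $n$-set $\hu$ is \emph{special} if it is coplanar, or if
it lies in a $\GF(s)$-linear set of fewer than $s^2n$ points for some
subfield $\GF(s)$ of $\uf$.
\end{defi}

A special subset of a subset of $\hu$ is a special subset of $\hu$. Both
alternatives of \textbf{Proposition~\ref{prop:linear}} produce special
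subsets, since its hypothesis implies $\delta\le n/20$.

\begin{prop}[Few lines]\label{prop:lines}
There is an absolute constant $C_1$ such that every set $\hu$ of $n$
points with at most $Kn$ directions and $I(\hu)\le n^2/(C_1K^2)$ has a
special subset of at least $n/64$ points.
\end{prop}

\begin{proof}
We may assume that $n>64$. Apply \textbf{Lemma~\ref{lem:rr}} to the lines
$h_u$, with $Y_u=a_u$ and $g=0$. Divide the resulting pair by its
greatest common divisor, and delete the at most $2I(\hu)/n$ points whose
lines are components of this divisor. More than half of the points
remain. From now on $\hu$, $n$, $I$ and $N$ refer to the remaining set,
which has at most $2Kn$ directions. After homogenizing, we have coprime
forms $\alpha,\beta$ of degree $k$ with
\[
\alpha=a_u\beta\quad\mbox{on }h_u,\qquad 1\le k\le\frac{4n}{C_1K^2}.
\]
The form $\beta$ does not vanish identically on any $h_u$.

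\step{Almost all common zeros of $\alpha$ and $\beta$ are nodes.}
Every node is a common zero, so $I\le nk$ and $N\le k^2$. Apply
\textbf{Lemma~\ref{lem:rr}} once more, to the remaining set. The new pair
is a multiple of $(\alpha,\beta)$, because the determinant of the two
pairs has degree less than $n$ and vanishes on $n$ lines. It follows that
$k(n-k)\le I$. The squares of the sizes of the secants add up to
$n(n-1)+I\le n(n+k)$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:nodes}
N\ge\frac{k^2(n-k)^2}{n(n+k)}\ge k^2-\frac{3k^3}{n}.
\end{equation}

\step{A second coordinate.}
For $\kappa\in\Omega'$, apply \textbf{Lemma~\ref{lem:rr}} with
$Y_u=u_2+\kappa a_u$. We get forms $\alpha_\kappa$ and
$\beta_\kappa\ne0$ of degree $k_\kappa\le n/2$, where
$k_\kappa(n-k_\kappa)\le nk$. So $k_\kappa\le2k$, and then
$k_\kappa\le k+4k^2/n$. As $5k<n$, comparison on the lines $h_u$ shows
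that
\[
\alpha_\kappa/\beta_\kappa=\alpha_0/\beta_0+\kappa\,\alpha/\beta .
\]
For all but finitely many $\kappa$, the polar divisor of the right-hand
side contains that of $\alpha/\beta$. Fix such a $\kappa$. Then
$\beta_\kappa=\beta\gamma$ with $\deg\gamma\le4k^2/n$. The form
$\alpha'=\alpha_\kappa-\kappa\alpha\gamma$ equals $u_2\beta\gamma$ on
$h_u$. In particular it vanishes at all nodes.

\step{A relation on the section.}
The scheme $\alpha=\beta=0$ has length $k^2$. By~\eqref{eq:nodes}, the
vanishing of $R\alpha'$ on it imposes at most $3k^3/n$ linear conditions
on a form $R$. So there is such a form $R\neq0$ of degree at most
$\sqrt{6k^3/n}$. By Noether's theorem, $R\alpha'=\lambda\alpha+\mu\beta$
for suitable forms $\lambda,\mu$. Restricting to $h_u$ and cancelling
$\beta$, we find
\[
R\gamma\,u_2=\lambda\,(u_1+\vartheta u_2)+\mu\qquad\mbox{on }h_u .
\]
This is a non-trivial linear equation in $u_1,u_2$, with coefficients of
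degree at most $\delta=7k\sqrt{k/n}$. If $\delta<1$, then $\hu$ is
coplanar. So let $\delta\ge1$.

Suppose that two such equations, of degree at most $\delta$ in $X$, are
not proportional. Solving them gives polynomials $S$ and $S'\ne0$, of
degree at most $2\delta$ in $X$, with $S=a_uS'$ on $h_u$. Then
$\alpha S'=\beta S$, as $k+2\delta<n$. So $\alpha$ and $\beta$ have
degree at most $2\delta$ in $X$. Hence both curves have multiplicity at
least $k-2\delta$ at the ideal point of the $X$-axis, which is not a
node. By~\eqref{eq:nodes} we get $(k-2\delta)^2\le3k^3/n$, which is false
when $C_1$ is large.

Now \textbf{Lemma~\ref{lem:lift}}, with $V_u=(-1,u_1,u_2)$, gives a
relation of degree at most $2\delta$. For $C_1$ large we have
$I\ge kn/2\ge C_0(2K)n(2\delta)$, so
\textbf{Proposition~\ref{prop:linear}} applies. Since
$I^2/(8nN)\ge n/32$, it gives a special subset of at least $n/32$ points.
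\end{proof}

A plane is \emph{spanned} by $\hu$ if it contains three non-collinear
points of $\hu$. In such a plane every pair of points extends to a
triangle. Counting ordered triangles therefore gives
\begin{equation}\label{eq:planes}
\sum_{\pi\ \mathrm{spanned}}|\pi\cap\hu|^2\le2n^3 .
\end{equation}

\begin{prop}[Few planes]\label{prop:planes}
There is an absolute constant $C_2$ such that every set $\hu$ of $n$
points with at most $Kn$ directions, spanning at most $K^{-C_2}n^3$
planes, has a special subset of at least $K^{-O(1)}n$ points.
\end{prop}

\begin{proof}
Put $\eta=K^{-C_2}$ and $T=C_1K^2$. We may assume that $n\ge1/\eta$, since
otherwise a single point will do. By
\textbf{Proposition~\ref{prop:lines}} we may also assume that
$I(\hu)>n^2/T$. Then at least $n/(2T)$ points $u$ have
$|\hd_u|\ge n/(2T)$.

Regard $\hd_u$ as a point set of the ideal plane. Its secants correspond
to the spanned planes through $u$. By~\eqref{eq:planes} and the
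Cauchy--Schwarz inequality, $\sum_uN(\hd_u)\le2\sqrt\eta\,n^3$. So at
least $n/(4T)$ of the above points have $N(\hd_u)\le8T\sqrt\eta\,n^2$.
For these points
\[
I(\hd_u)\le n\sqrt{2N(\hd_u)}\le4T^{1/2}\eta^{1/4}n^2 .
\]
For each of them, apply \textbf{Lemma~\ref{lem:rr}} to the lines $\ell_e$
$(e\in\hd_u)$ of the $\xi$-plane, taking their slopes as the $Y_i$, and
cancel common factors. We obtain a coprime pair $E_u=(E_1,E_2)$ of degree
at most
\[
g=\lfloor16T^{3/2}\eta^{1/4}n\rfloor\ge1,
\]
such that $e_1E_1+e_2E_2=0$ on $\ell_e$ for all but at most $g$
directions $e\in\hd_u$. Note that $g/n$ is smaller than any given power
of $1/K$ when $C_2$ is large enough.

If $|\hd_u\cap\hd_v|>4g$, then $\det(E_u,E_v)$ vanishes on more than $2g$
lines, so $E_u$ and $E_v$ agree up to a constant. If there were
$m=\lceil4KT\rceil$ essentially different pairs $E_u$, then $\hu$ would
determine at least $mn/(2T)-2m^2g>Kn$ directions. So one pair $E$ serves
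a set $\hu_1$ of $n_1\ge n/(16KT^2)$ points. This set has at most
$K_1n_1$ directions, where $K_1=16K^2T^2$. By
\textbf{Proposition~\ref{prop:lines}} we may assume that
$I(\hu_1)>n_1^2/(C_1K_1^2)$.

Apply \textbf{Lemma~\ref{lem:rr}} to the lines $h_u$ $(u\in\hu_1)$, with
$Y_u=u_1E_1+u_2E_2$. A node of direction $e$ is bad only if
$e_1E_1+e_2E_2$ does not vanish on $\ell_e$, so $b\le n_1g$. We get a
pair $(\alpha,\beta)$ of degree at most $5g$. Any two solutions of degree
at most $5g$ in $X$ are proportional, as $10g<n_1$. By
\textbf{Lemma~\ref{lem:lift}}, with $V_u=(-1,Y_u)$, there is a non-zero
pair of degree at most $10g$ with $\alpha=\beta Y_u$ on $\Pi_u$. Then
$(\alpha,\beta E_1,\beta E_2)$ is a relation of $\hu_1$ of degree at most
$11g$. For $C_2$ large, \textbf{Proposition~\ref{prop:linear}} applies to
$\hu_1$. As $N(\hu_1)\le n_1^2$, both alternatives give a special subset
of at least $K^{-O(1)}n$ points.
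\end{proof}

\section{The structure of sets with few directions}\label{sec:main}

In this section $a\lesssim b$ and $b\gtrsim a$ mean $a\le K^{O(1)}b$. A
\emph{dilatation} is a map $x\mapsto\lambda x+w$ with $\lambda\in\uf^*$,
and $\lambda$ is its \emph{ratio}. We need the non-commutative
Balog--Szemer\'edi--Gowers theorem.

\begin{thm}[Tao]\label{thm:tao}
{\rm\cite[Section~5]{tao}}
Let $\hs$ be a finite non-empty subset of a group, and suppose that
$g^{-1}h=g'^{-1}h'$ has at least $|\hs|^3/R$ solutions in $\hs$, where
$R\ge2$. Then there are a set $\ha=\ha^{-1}$ containing the identity and
a group element $g_0$, such that $|\hs\cap\ha g_0|\ge R^{-O(1)}|\hs|$ and
$|\ha^k|\le R^{O(k)}|\hs|$ for all $k\ge1$.\qed
\end{thm}

The idea of passing from many approximate symmetries to an approximate
group goes back to Elekes; see Murphy~\cite{murphy} for a general
account. In our case the symmetries come from homothetic triangles.

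\begin{lemma}[Many planes]\label{lem:group}
Let $\hu$ have $n$ points and at most $Kn$ directions, and let it span
more than $K^{-C_2}n^3$ planes. Then there are a point $x$ and a set
$\ha=\ha^{-1}$ of dilatations, containing the identity, such that
$|\ha^5|\lesssim n$ and $|\hu\cap\ha x|\gtrsim n$.
\end{lemma}

\begin{proof}
Put $\eta=K^{-C_2}$. Call a spanned plane \emph{small} if it contains at
most $\sigma=2/\sqrt\eta$ points of $\hu$. By~\eqref{eq:planes} there are
at least $\eta n^3/2$ small planes. We discard two kinds of them. In both
counts we use that a spanned plane containing a secant of direction $e$
also contains a secant of another direction, and that these two
directions span its ideal line.

Call a direction \emph{heavy} if it is determined by more than $\Gamma n$
ordered pairs, where $\Gamma=8K/\eta$. There are at most $n/\Gamma$ heavy
directions. So at most $(n/\Gamma)\cdot Kn\cdot n=\eta n^3/8$ spanned
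planes contain a secant of heavy direction.

For an ideal line $\ell$ and $e\in\ell$, let $n(\ell,e)$ be the number of
small planes through $\ell$ that contain a secant of direction $e$. Call
$e$ \emph{rare on $\ell$} if $n(\ell,e)<\gamma n$, where
$\gamma=\eta/(8K^2)$. At most $(Kn)^2\gamma n=\eta n^3/8$ small planes
contain a secant whose direction is rare on their ideal line. Parallel
planes are disjoint, so $\sum_en(\ell,e)\le\sigma n$. Hence at most
$\sigma/\gamma$ directions on $\ell$ are not rare.

Choose an ordered triangle of $\hu$ in each of the at least $\eta n^3/4$
remaining small planes. The triple of the directions of its sides takes
at most $(Kn)^2\sigma/\gamma\lesssim n^2$ values. So $\gtrsim n^4$ pairs
of these triangles have parallel corresponding sides. In each such pair a
dilatation maps the first triangle to the second.

Let $\hp$ be the set of ordered pairs of distinct points of $\hu$ whose
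direction is not heavy, and put $\omega(g)=|g\hp\cap\hp|$ for a
dilatation $g$. Exactly one dilatation maps an ordered pair to a given
parallel one, so
\begin{equation}\label{eq:omega}
\sum_g\omega(g)\le\Gamma n^3 .
\end{equation}
A graph with $\omega$ ordered edges has at most $\omega^{3/2}$ ordered
triangles, so $\sum_g\omega(g)^{3/2}\gtrsim n^4$. By~\eqref{eq:omega},
for a suitable $\theta\gtrsim1$ at least half of this sum comes from
\[
\hs=\{g\;|\;\omega(g)\ge\theta n^2\}.
\]
Each term is at most $n^3$, so $n\lesssim|\hs|\lesssim n$. By the
Cauchy--Schwarz inequality,
\[
\sum_{g,h\in\hs}\omega(g^{-1}h)\ge
\sum_{g,h\in\hs}|g\hp\cap h\hp\cap\hp|\ge\theta^2n^2|\hs|^2 .
\]
Thus $\omega(g^{-1}h)\ge\theta^2n^2/2$ for at least $\theta^2|\hs|^2/2$
pairs. By~\eqref{eq:omega} these quotients $g^{-1}h$ take $\lesssim n$
values. So \textbf{Theorem~\ref{thm:tao}} applies with $R\lesssim1$, and
gives $\ha$ and $g_0$.

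Each $g\in\hs$ maps at least $\theta n$ points of $\hu$ into $\hu$. Hence
for $\gtrsim n$ points $u\in\hu$ there are $\gtrsim n$ elements $a\in\ha$
with $ag_0u\in\hu$. A dilatation other than the identity fixes at most
one point, and $|\ha^2|\lesssim n$. So for one of these $u$, the point
$x=g_0u$ is fixed by $\lesssim1$ elements of $\ha^2$. For this point
$|\hu\cap\ha x|\gtrsim n$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\uf$
be any field, and let $\hu\subseteq\AG(d,\uf)$ be a set of $n$ points
determining at most $Kn$ directions, where $K\ge2$. Then there is a
subset $\hu'\subseteq\hu$ with $|\hu'|\ge K^{-C}n$ such that
\begin{align*}
&\either&&\hu'\mbox{ is contained in a plane;}\\
&\orr&&|\hu'-\hu'|\le K^C|\hu'|;\\
&\orr&&\hu'\mbox{ lies in a $\GF(s)$-linear set of fewer than $s^2n$ points,}\\
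&&&\mbox{where $\GF(s)$ is a subfield of $\uf$ and $s<n$.}
\end{align*}
\end{thm}

\begin{proof}
A non-planar $\GF(s)$-linear set has at least $s^3$ points. So every
special subset satisfies the first or the third alternative. By
\textbf{Remark~\ref{rem:generic}} and
\textbf{Proposition~\ref{prop:planes}} we may assume that
\textbf{Lemma~\ref{lem:group}} applies. Put $\hu_1=\hu\cap\ha x$, and let
$m$ be the number of distinct ratios in $\ha$. We distinguish two cases,
according to a sufficiently large absolute constant $C_3$.

\step{Suppose that $m\le K^{C_3}$.}
The elements of $\ha$ with a suitable common ratio produce a subset
$\hu'\subseteq\hu_1$ of $\gtrsim n$ points. If $g,h\in\ha$ have the same
ratio, then $gh^{-1}$ is the translation by $gx-hx$. Hence
$|\hu'-\hu'|\le|\ha^2|\lesssim n$, and the second alternative holds.

\step{Suppose that $m>K^{C_3}$.}
We claim that the line $\ell$ through any two distinct points $gx,hx$
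$(g,h\in\ha)$ contains $\gtrsim m$ points of $\ha^5x$, with an implied
exponent independent of $C_3$. We use the conjugation count familiar from
growth in the affine group~\cite{helfgott,dona}. Put $k=gh^{-1}$.

If $k$ is a translation, then the conjugates $aka^{-1}\in\ha^4$
$(a\in\ha)$ are $m$ different translations parallel to $\ell$. Applying
them to $hx$ proves the claim.

Otherwise $k$ has a unique fixed point $z$, which lies on $\ell$ and
differs from $hx$. At most $|\ha^5|/m$ elements of $\ha^4$ have a given
ratio, so the conjugates $aka^{-1}$ take $\lesssim n/m$ values. As
$|\ha|\gtrsim n$, it follows that $\gtrsim m$ elements of $\ha^2$ commute
with $k$. They fix $z$, so they map $hx$ to distinct points of $\ell$.
This proves the claim.

Since $|\ha^5x|\lesssim n$, each point of $\hu_1$ lies on $\lesssim n/m$
secants of $\hu_1$. Thus $I(\hu_1)\lesssim|\hu_1|^2/m$, while $\hu_1$
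determines $\lesssim|\hu_1|$ directions. For $C_3$ large,
\textbf{Proposition~\ref{prop:lines}} gives a special subset of at least
$|\hu_1|/64$ points.
\end{proof}

\begin{rem}
Let $0<\varepsilon<1$. Applying the theorem repeatedly to what is left,
one partitions all but $\varepsilon n$ points of $\hu$ into at most
$(K/\varepsilon)^{C+1}$ sets of the three kinds, with $K/\varepsilon$ in
place of $K$.
\end{rem}

In fixed characteristic the second alternative is absorbed by the third.

\begin{cor}\label{cor:p}
For every prime $p$ there is a constant $C_p$ such that the following
holds. Let $\uf$ have characteristic $p$, and let
$\hu\subseteq\AG(d,\uf)$ have $n$ points and at most $Kn$ directions.
Then at least $K^{-C_p}n$ points of $\hu$ lie on a plane or in a
$\GF(s)$-linear set of fewer than $s^2n$ points.

If $\uf=\GF(p^h)$ with $h$ prime and $n\le p^h$, then the linear set can
be taken to be $\GF(p)$-linear with at most $n$ points.
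\end{cor}

\begin{proof}
Gowers, Green, Manners and Tao~\cite[Theorem~1.1]{ggmt} proved that a set
$S$ with $|S+S|\le R|S|$ in an abelian group of exponent $p$ is covered
by $(2R)^{c_p}$ cosets of a subgroup of size at most $|S|$, where $c_p$
depends only on $p$. In the second alternative of
\textbf{Theorem~\ref{thm:main}} this applies to $\hu'$ with $R=K^{2C}$,
by the Pl\"unnecke--Ruzsa inequality. For the last statement, $s<n$
forces $s=p$, and we split the linear set into at most $p^2$ linear sets
of at most $n$ points.
\end{proof}

Without small subfields the third alternative disappears, and we obtain a
superlinear bound in the range of Sz\H{o}nyi's theorem.

\begin{cor}
There is an absolute constant $c>0$ such that the following holds for
$0<\varepsilon<1$ and $n\ge2^{1/(c\varepsilon)}$. Let $\uf$ have
characteristic zero or at least $n$, and let $\hu\subseteq\AG(d,\uf)$
have $n$ points. Suppose that every plane contains fewer than
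$n^{1-\varepsilon}$ of them, and that $u-v=u'-v'$ has fewer than
$n^{3-\varepsilon}$ solutions in $\hu$. Then $\hu$ determines more than
$n^{1+c\varepsilon}$ directions.
\end{cor}

\begin{proof}
Put $c=1/(4C)$ and $K=n^{c\varepsilon}$, and suppose that there are at
most $Kn$ directions. The first and the third alternatives of
\textbf{Theorem~\ref{thm:main}} are excluded by the hypotheses. The
second gives at least $|\hu'|^4/|\hu'-\hu'|\ge K^{-4C}n^3$ solutions, a
contradiction.
\end{proof}

\section{Examples}

None of the alternatives of \textbf{Theorem~\ref{thm:main}} can be
omitted, even for bounded $K$.

\begin{ex}[Planar set]
The vertices of a regular $n$-gon in the real plane determine $n$
directions. A non-zero vector is a difference of two vertices in at most
two ways. So for large $n$ only the first alternative holds.
\end{ex}

\begin{ex}[Lattice box]
In characteristic zero, the set $\{1,\dots,m\}^3$ has $n=m^3$ points and
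at most $4n$ directions. A plane contains at most $m^2$ of its points. So
for large $m$ only the second alternative holds.
\end{ex}

\begin{ex}[Cylinder]
Let $S$ be a subgroup of order $m$ of $\GF(p)^*$, and put
\[
\hu=\{(x,x^{-1},z)\;|\;x\in S,\ z\in\GF(p)\}\subseteq\AG(3,p).
\]
Here $n=mp$. Every determined direction is $(0,0,1)$ or $(1,-a,b)$ with
$a\in S$, so there are at most $n+1$ of them. A plane contains at most
$2p$ points of $\hu$. A subset of $\varepsilon n$ points has at least
$\varepsilon p/2$ points on each of at least $\varepsilon m/2$ vertical
lines. A non-zero vector is a difference of two points of the hyperbola
in at most two ways, so for $m\ge4/\varepsilon$ this subset has at least
$\varepsilon^3mn/32$ differences.

Hence for large $m$ only the third alternative holds, and the linear set
must be the whole space, which has $p^2n/m$ points. Fixing $m$ and
letting $p\equiv1\pmod m$ grow, we see that $s^2n$ cannot be replaced by
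$K^Cs^{a}n$ for any $a<2$.
\end{ex}

A set satisfying the second alternative determines at most $K^Cn$
directions, and a $\GF(s)$-linear set of at most $sn$ points determines
at most $2n$. The extra factor $s$ in the theorem leaves room for
cylinders such as the last example, whose base can be any planar set with
few directions. A finer description would therefore require the structure
of planar sets with $O(n)$ directions, which our method does not provide.

\end{document}
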